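\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\medskip\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ir}{\int_0^R}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Fluid-independent estimates and a critical mass\\
in three-dimensional Keller-Segel-(Navier-)Stokes systems\\
with critical flux limitation}
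\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the system
\[
\left\{\begin{array}{l}
n_t+u\cdot\na n=\Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big),\\[1mm]
c_t+u\cdot\na c=\Delta c-c+n,\\[1mm]
u_t+\kappa(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{array}\right.\qquad(\star)
\]
in smooth bounded domains $\Om\subset\R^3$. For $\kappa=0$, Winkler proved that solutions are global and bounded if $|F(\xi)|\le K_F(1+\xi)^{-\alpha/2}$ with $\alpha>\frac12$. We treat the critical exponent $\alpha=\frac12$. With $L_F:=\limsup_{\xi\to\infty}\xi^{1/4}|F(\xi)|$, the same conclusion is shown to hold whenever
\[
L_F^2\io n(\cdot,0)<\frac{16\pi^2}{3\sqrt3},
\]
and hence for all data if $F(\xi)=o(\xi^{-1/4})$. The underlying $L^\infty$ estimates for $n$ and $c$ are uniform over all solenoidal velocity fields. For $\kappa=1$ they therefore yield global weak solutions with bounded $n$ and $c$.

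A mass restriction is necessary. For $F(\xi)=L(1+\xi)^{-1/4}$, radial solutions in a ball are bounded if their mass is less than $81\pi/L^2$, while for every larger mass some radial solutions of the fully parabolic system blow up in finite time.
\end{abstract}

\section{Introduction}

\head{Flux limitation at the critical exponent.}
In flux-limited Keller-Segel models, the speed of the cells grows sublinearly with the signal gradient (\cite{PVW}). When the cells live in a fluid which they drive through buoyancy, this leads to the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
n_t+u\cdot\na n=\Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big), & x\in\Om,\ t>0,\\[1mm]
c_t+u\cdot\na c=\Delta c-c+n, & x\in\Om,\ t>0,\\[1mm]
u_t+\kappa(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\quad\na\cdot u=0,\qquad & x\in\Om,\ t>0,\\[1mm]
\partial_\nu n=\partial_\nu c=0,\quad u=0, & x\in\partial\Om,\ t>0,\\[1mm]
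(n,c,u)(x,0)=(n_0,c_0,u_0)(x), & x\in\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^3$ is a bounded domain with smooth boundary, $\kappa\in\{0,1\}$, $\Phi\in W^{2,\infty}(\Om)$ and $F\in C^2([0,\infty))$. With $A$ denoting the Dirichlet Stokes operator in $L^2_\sigma(\Om)$, we assume that
\begin{equation}\label{init}
0\le n_0\in C^0(\bom),\qquad 0\le c_0\in W^{1,\infty}(\Om),\qquad u_0\in D(A^\vartheta)\ \mbox{ for some }\vartheta\in(\tfrac34,1).
\end{equation}
The prototype is $F(\xi)=K_F(1+\xi)^{-\alpha/2}$. In fluid-free parabolic-elliptic versions of (\ref{0}), solutions are bounded if $\alpha>\frac12$, and blow-up occurs for $\alpha<\frac12$ (\cite{W22}; see also \cite{NT,T}). Winkler \cite[Theorem 1.3]{W21} extended the boundedness statement to (\ref{0}) with $\kappa=0$, assuming that
\begin{equation}\label{old}
|F(\xi)|\le K_F(1+\xi)^{-\alpha/2}\quad\mbox{for all }\xi\ge0,\qquad\mbox{with some }\alpha>\tfrac12 .
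\end{equation}
For $\kappa=1$ he constructed global weak solutions under the same hypothesis (\cite{W21b}).

The case $\alpha=\frac12$ was left open in \cite{W22}. It has since been studied for the fluid-free system in which $c$ solves $0=\Delta c-\frac1{|\Om|}\io n+n$. There, Zhang et al.\ obtained boundedness for small mass and radial blow-up for large mass; see the account in \cite{ZL}, where indirect signal production is also treated. To our recollection, the exact radial threshold for that parabolic-elliptic problem appears in work of Kohatsu and Senba and of Mao and coauthors, and we claim no novelty for the number $81\pi$ in that setting. For the fully parabolic problem, even without fluid, we know neither of a boundedness theorem at $\alpha=\frac12$ which restricts only the mass, nor of a blow-up theorem.

There are two obstacles. First, at $\alpha=\frac12$ the mass-preserving scaling $(\lambda^3n,\lambda c,\lambda u)(\lambda x,\lambda^2t)$ preserves the strength of transport and buoyancy as well as that of taxis, so the fluid is not a lower-order perturbation. Second, the comparison principle used for parabolic-elliptic systems is lost, and for nonconstant $F$ so is the classical Keller-Segel energy.

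\head{Estimates which do not depend on the fluid. Main results I.}
The conditional estimates in \cite{W21} control $\|\na c\|_{L^\infty(\Om)}$ through the regularity of $u$. We shall instead use only integrals of functions of $(n,c)$, to whose evolution a solenoidal drift does not contribute. For $T\in(0,\infty]$, consider nonnegative solutions $n,c\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T))$ of
\begin{equation}\label{gen}
\left\{\begin{array}{ll}
n_t+v\cdot\na n=\Delta n-\na\cdot(nb), & x\in\Om,\ t\in(0,T),\\[1mm]
c_t+v\cdot\na c=\Delta c-c+n,\qquad\na\cdot v=0,\qquad & x\in\Om,\ t\in(0,T),\\[1mm]
\partial_\nu n=\partial_\nu c=v\cdot\nu=b\cdot\nu=0, & x\in\partial\Om,\ t\in(0,T),
\end{array}\right.
\end{equation}
where $v\in C^1(\bom\times(0,T);\R^3)$ and $b\in C^{1,0}(\bom\times(0,T);\R^3)$. Given positive numbers $L,m$ and $K$, we suppose that
\begin{equation}\label{hyp}
|b|^2\le L^2|\na c|+K,\qquad\io n(\cdot,0)\le m,\qquad\|n(\cdot,0)\|_{L^\infty(\Om)}+\|c(\cdot,0)\|_{L^\infty(\Om)}\le K.
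\end{equation}
No bound on $v$ is assumed. Our first statement is conditional and holds for any mass.

\begin{prop}\label{prop1}
For all $L,m,K>0$ there is $C=C(\Om,L,m,K)>0$ such that if (\ref{gen}) and (\ref{hyp}) hold and $\io n\ln(1+n)\le K$ on $(0,T)$, then
\begin{equation}\label{bd}
\|n(\cdot,t)\|_{L^\infty(\Om)}+\|c(\cdot,t)\|_{L^\infty(\Om)}\le C\qquad\mbox{for all }t\in(0,T).
\end{equation}
\end{prop}

Below an explicit mass level, the entropy hypothesis can be dropped.

\begin{theo}\label{theo2}
Let $L,m,K>0$ be such that
\[
L^2m<m_\star:=\frac{16\pi^2}{3\sqrt3}=30.39\ldots
\]
Then there is $C=C(\Om,L,m,K)>0$, independent of $v$ and $T$, such that (\ref{gen}) and (\ref{hyp}) imply (\ref{bd}).
\end{theo}

\head{Boundedness in (\ref{0}) at criticality. Main results II.}
We replace (\ref{old}) by the condition
\begin{equation}\label{new}
L_F:=\limsup_{\xi\to\infty}\xi^{1/4}|F(\xi)|<\infty\qquad\mbox{and}\qquad L_F^2\io n_0<m_\star ,
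\end{equation}
in which the threshold depends on none of $\Om,\Phi,c_0$ and $u_0$.

\begin{theo}\label{theo3}
Let $\kappa=0$, and assume (\ref{init}) and (\ref{new}). Then (\ref{0}) has a global classical solution, unique in the class specified in Lemma \ref{loc}, and
\begin{equation}\label{full}
\sup_{t>0}\Big\{\|n(\cdot,t)\|_{L^\infty(\Om)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|A^\vartheta u(\cdot,t)\|_{L^2(\Om)}\Big\}<\infty .
\end{equation}
In particular, this holds for all data satisfying (\ref{init}) if $\xi^{1/4}F(\xi)\to0$ as $\xi\to\infty$.
\end{theo}

Since (\ref{old}) implies $L_F=0$, this contains \cite[Theorem 1.3]{W21}. When $\kappa=1$, possible singularities of the fluid cannot make the densities unbounded:

\begin{theo}\label{theo4}
Let $\kappa=1$, and assume (\ref{init}) and (\ref{new}). Then (\ref{0}) has a global weak solution, in the sense of (\ref{weak}), with
\begin{gather*}
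0\le n,c\in L^\infty(\Om\times(0,\infty))\cap L^2_{loc}([0,\infty);W^{1,2}(\Om)),\\
u\in L^\infty((0,\infty);L^2_\sigma(\Om))\cap L^2_{loc}([0,\infty);W^{1,2}_0(\Om;\R^3)).
\end{gather*}
\end{theo}

\head{Blow-up and the exact radial threshold. Main results III.}
For radial solutions we construct a functional which replaces the missing energy, and which determines the critical mass.

\begin{theo}\label{theo5}
Let $\Om=B_R(0)$, $\kappa=0$ and $u_0=0$, and let $\Phi$ be radial. Suppose that for some $L>0$,
\begin{equation}\label{Fcrit}
\sup_{s>0}\big|sF(s^2)-L\sqrt s\big|<\infty,
\end{equation}
as is the case for $F(\xi)=L(1+\xi)^{-1/4}$.
\begin{itemize}
\item[(i)] If $n_0$ and $c_0$ are radial and satisfy (\ref{init}) and $L^2\io n_0<81\pi$, then the solution of (\ref{0}) is global and satisfies (\ref{full}).
\item[(ii)] For each $m>81\pi/L^2$ there are positive radial $n_0,c_0\in C^\infty(\bom)$ with $\io n_0=m$ for which the solution has a finite maximal existence time $\tm$, and $\limsup_{t\nearrow\tm}\|n(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
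\end{itemize}
\end{theo}

Thus, for arbitrary data, the condition $F(\xi)=o(\xi^{-1/4})$ in Theorem \ref{theo3} cannot be weakened to $F(\xi)=O(\xi^{-1/4})$. The best constant in (\ref{new}) lies between $m_\star$ and $81\pi$; we do not claim that it equals $m_\star$. The borderline mass in Theorem \ref{theo5} and blow-up for the prototypes with $\alpha<\frac12$ are not addressed here.

\section{Fluid-independent bounds. Proofs of Proposition \ref{prop1} and Theorem \ref{theo2}}

In this section we assume (\ref{gen}) and (\ref{hyp}), write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, and let all constants depend only on $\Om,L,m$ and $K$. Integration in (\ref{gen}) gives
\begin{equation}\label{mass}
\io n=\io n(\cdot,0)\le m\qquad\mbox{and}\qquad\io c\le\max\{m,K|\Om|\}\qquad\mbox{on }(0,T).
\end{equation}
If $n(\cdot,0)\equiv0$, then $n\equiv0$ and $c\le K$. We exclude this case, so that $n>0$ in $\bom\times(0,T)$ by the strong maximum principle and Hopf's lemma. We shall repeatedly use that $\io v\cdot\na\varphi=0$ for all $\varphi\in C^1(\bom)$.

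\subsection{Conditional $L^\infty$ estimates}

We first bound $n$ by the power of $c$ which scaling predicts, without any loss in the exponent. Functionals of the form $\io n^pc^{-r}$ are known from systems with logarithmic sensitivity (\cite{W11}, and \cite{BLM} in the presence of a fluid). We combine one of them with the iteration from \cite{A}.

\begin{lem}\label{moser}
There is $C>0$ such that for all $t_0\in(0,T)$,
\[
\sup_{t\in(0,t_0)}\|n(\cdot,t)\|_\infty\le C\rho^3,\qquad\mbox{where}\quad\rho:=1+\sup_{t\in(0,t_0)}\|c(\cdot,t)\|_\infty .
\]
\end{lem}
\proof
Let $z:=\rho+c$, so that $\rho\le z\le2\rho$ for $t<t_0$, and put $X:=\na\ln n$ and $Y:=\na\ln z$. For $p\ge4$, integration by parts yields
\[
\frac d{dt}\io\frac{n^p}z=\io\frac{n^p}z\Big\{-p(p-1)|X|^2+2pX\cdot Y-2|Y|^2+p(p-1)b\cdot X-pb\cdot Y+\frac{c-n}z\Big\}.
\]
We use that $p(p-1)\ge\frac34p^2$ and that
\[
2p|X||Y|\le\tfrac23p^2|X|^2+\tfrac32|Y|^2,\quad p^2|b||X|\le\tfrac{p^2}{24}|X|^2+6p^2|b|^2,\quad p|b||Y|\le\tfrac14|Y|^2+p^2|b|^2 .
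\]
Since $|b|^2\le2L^2\rho|Y|+K$, the expression in braces is at most
\[
-\tfrac{p^2}{24}|X|^2-\tfrac14|Y|^2+7p^2|b|^2+1\le-\tfrac{p^2}{24}|X|^2+C_1\Lambda,\qquad\Lambda:=p^4\rho^2 .
\]
Here and below the constants are independent of $p$. Hence $y_p:=\rho\io n^p/z$, which lies between $\frac12\io n^p$ and $\io n^p$, satisfies
\[
y_p'+\Lambda y_p\le(C_1+1)\Lambda\io n^p-\frac1{12}\io|\na n^{p/2}|^2\le C_2\Lambda^{5/2}\Big(\io n^{p/2}\Big)^2\qquad\mbox{on }(0,t_0).
\]
The last step is Nash's inequality $\|\varphi\|_2^2\le\eps\|\na\varphi\|_2^2+C\eps^{-3/2}\|\varphi\|_1^2$, valid for $\eps\in(0,1]$, with $\eps^{-1}=12(C_1+1)\Lambda$. Setting $S_p:=\max\{K(1+|\Om|),\sup_{t<t_0}\|n(\cdot,t)\|_p\}$, we obtain by ODE comparison that
\[
S_p\le(C_3p^6\rho^3)^{1/p}S_{p/2}.
\]
We iterate this over $p=4,8,16,\ldots$. The reciprocals of these numbers sum to $\frac12$, so $S_\infty\le C_4\rho^{3/2}S_2$. As $S_2^2\le C_5S_\infty$ by (\ref{mass}), the claim follows.
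\qed

The converse estimate rests on Nash's observation that $L^1$-$L^p$ smoothing follows from energy identities alone (\cite{N}), and so is insensitive to solenoidal drifts. See \cite{AH} for a recent use of this in a planar chemotaxis-fluid system.

\begin{lem}\label{dual}
There is $C>0$ with the following property. If $t\in(0,T)$ and $k,\eps,S>0$ are such that $n\le S$ and $\io(n-k)_+\le\eps$ throughout $(0,t)$, then
\[
\|c(\cdot,t)\|_\infty\le K+k+C\eps^{2/3}S^{1/3}.
\]
\end{lem}
\proof
Given $0\le\psi_0\in C_0^\infty(\Om)$ with $\io\psi_0=1$, let $\psi\ge0$ be the classical solution of the Neumann problem for $\psi_s=\Delta\psi+v(\cdot,t-s)\cdot\na\psi$, $s\in(0,t)$, with $\psi(\cdot,0)=\psi_0$. Then $\io\psi\equiv1$, and the Gagliardo-Nirenberg inequality gives
\[
\frac d{ds}\io\psi^4=-3\io|\na\psi^2|^2\le-C_1\Big(\io\psi^4\Big)^{11/9}+C_2 .
\]
Therefore $\io\psi^4\le C_3(1+s^{-9/2})$ and $e^{-s}\|\psi(\cdot,s)\|_4\le C_4s^{-9/8}$, regardless of $\psi_0$. Moreover,
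\[
\frac d{ds}\Big\{e^{-s}\io c(\cdot,t-s)\psi(\cdot,s)\Big\}=-e^{-s}\io n(\cdot,t-s)\psi(\cdot,s).
\]
We integrate this, using $n\le k+(n-k)_+$ and $\|(n-k)_+\|_{4/3}\le\eps^{3/4}S^{1/4}$, to find that
\[
\io c(\cdot,t)\psi_0\le K+k+\int_0^\infty\min\big\{S,\,C_4\eps^{3/4}S^{1/4}s^{-9/8}\big\}\,ds .
\]
Splitting the last integral at $s=(\eps/S)^{2/3}$ bounds it by $(1+8C_4)\eps^{2/3}S^{1/3}$. It remains to take the supremum over $\psi_0$.
\qed

The exponents in these two lemmas are reciprocal, so that uniform integrability of $n$ suffices to close the estimate.

\proofof{Proposition \ref{prop1}}
For $k>0$ we have $\io(n-k)_+\le K/\ln(1+k)$. With $\rho$ as in Lemma \ref{moser}, the two lemmas thus show that
\[
\rho\le1+K+k+C_1\big(\ln(1+k)\big)^{-2/3}\rho .
\]
Fixing $k$ so large that the coefficient of $\rho$ on the right is at most $\frac12$, we obtain a bound for $\rho$ which is independent of $t_0$. Lemma \ref{moser} then bounds $n$.
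\qed

\subsection{An entropy estimate below an explicit mass}

We now measure the entropy of $n$ relative to $c+1$. Related functionals $\io n\ln n-a\io n\ln c$ have been used for logarithmic sensitivities, for instance in \cite{La}. Here the useful dissipation comes from the production of the signal.

\begin{lem}\label{entropy}
If $L^2m<m_\star$, then there is $C>0$ such that $\io n\ln(1+n)\le C$ on $(0,T)$.
\end{lem}
\proof
Let $w:=c+1$, $\ell:=\ln\frac nw$ and $G:=\io\frac{n^2}w$. Since $w_t+v\cdot\na w=\Delta w-c+n$, we have
\begin{equation}\label{e1}
\frac d{dt}\io n\ell=-\io n|\na\ell|^2+\io nb\cdot\na\ell+\io\frac{nc}w-G\le\frac{L^2}4\io n|\na w|+\frac{Km}4+m-G,
\end{equation}
and
\begin{equation}\label{e2}
\frac13\frac d{dt}\io w^3+2\io w|\na w|^2\le\io nw^2 .
\end{equation}
Let $S_3=3(\frac\pi2)^{4/3}$ be the Sobolev constant of $\R^3$. Cherrier's inequality \cite{C} states that for each $S<2^{-2/3}S_3$ there is $C(S,\Om)$ such that
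\[
S\|\varphi\|_6^2\le\|\na\varphi\|_2^2+C(S,\Om)\|\varphi\|_2^2\qquad\mbox{for all }\varphi\in W^{1,2}(\Om).
\]
The number $\sigma_\star:=\frac49\cdot2^{-2/3}S_3$ satisfies $16\sigma_\star^{3/2}=m_\star$, so we can fix $\sigma\in(0,\sigma_\star)$ with $\theta:=L^2m/(16\sigma^{3/2})<1$. We apply Cherrier's inequality to $\varphi=w^{3/2}$, and note that $\|w\|_3^3\le\eps\|w\|_9^3+C(\eps)$ for all $\eps>0$ by (\ref{mass}). This yields $C_1>0$ such that
\[
\sigma\|w\|_9^3\le D:=\io w|\na w|^2+C_1 .
\]
With $\gamma:=m/(4\sigma^{3/2})$, the inequalities of H\"older and Young give
\[
\io nw^2\le m^{1/2}G^{1/4}\Big(\io w^9\Big)^{1/4}\le2(\gamma^2G)^{1/4}D^{3/4}\le\frac{\gamma^2}2G+\frac32D
\]
and
\[
\frac{L^2}4\io n|\na w|\le\frac{L^2}4\sqrt{GD}\le\frac\theta2\Big(G+\frac D{\gamma^2}\Big).
\]
By (\ref{e1}) and (\ref{e2}), the functional $\cE:=\io n\ell+\frac1{3\gamma^2}\io w^3$ therefore satisfies
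\[
\cE'+\frac{1-\theta}2\Big(G+\frac D{\gamma^2}\Big)\le C_2 .
\]
As $\io n\ell\le G$ and $\io w^3\le C_3D$, this implies $\cE'+C_4\cE\le C_2$, and hence $\cE\le C_5$. Finally, the inequality $ns\le n\ln n+e^s$ with $s=\ln(w^3/\gamma^2)$ shows that
\[
\cE\ge\frac23\io n\ln n-\frac23m|\ln\gamma| .
\]
Since $n\ln(1+n)\le n\ln n+1$, the proof is complete.
\qed

\proofof{Theorem \ref{theo2}}
Combine Lemma \ref{entropy} with Proposition \ref{prop1}, enlarging $K$ in the latter.
\qed

\section{Global solutions of (\ref{0}). Proofs of Theorems \ref{theo3} and \ref{theo4}}

We take the local theory, and the passage from bounds for $n$ to bounds for $\na c$ and $u$, from \cite{W21}.

\begin{lem}\label{loc}
Let $\kappa=0$ and assume (\ref{init}). There are a maximal $\tm\in(0,\infty]$ and unique functions $n\ge0$, $c\ge0$ and $u$, of class $C^{2,1}$ in $\bom\times(0,\tm)$ and continuous on $[0,\tm)$ with values in $C^0(\bom)$, in $W^{1,q}(\Om)$ for all $q\in(3,\infty)$, and in $D(A^\vartheta)$, respectively, which solve (\ref{0}) classically with some $P\in C^{1,0}(\Om\times(0,\tm))$. If $n$ is bounded in $\Om\times(0,\tm)$, then $\tm=\infty$ and (\ref{full}) holds.
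\end{lem}
\proof
By \cite[Lemma 3.1]{W21}, such a solution exists and can be continued as long as the three norms in (\ref{full}) stay bounded. By \cite[Proposition 1.1 and Theorem 1.2]{W21}, the second and third of them are bounded on $(0,\tm)$ whenever $\|n(\cdot,t)\|_{L^p(\Om)}$ is bounded for some $p>3$.
\qed

\proofof{Theorem \ref{theo3}}
By (\ref{new}) we can choose $L>L_F$ and $m>\io n_0$ with $L^2m<m_\star$. Then $b:=F(|\na c|^2)\na c$ satisfies (\ref{hyp}) with some $K$ depending only on $F,L,n_0$ and $c_0$. Theorem \ref{theo2} with $v=u$ bounds $n$, and Lemma \ref{loc} applies.
\qed

For $\kappa=1$, we call a triple with the regularity stated in Theorem \ref{theo4} a weak solution if, with integrals over $\Om\times(0,\infty)$,
\begin{equation}\label{weak}
\begin{aligned}
-\iint n\varphi_t-\io n_0\varphi(\cdot,0)&=\iint\big(-\na n+nF(|\na c|^2)\na c+nu\big)\cdot\na\varphi,\\
-\iint c\varphi_t-\io c_0\varphi(\cdot,0)&=\iint(-\na c+cu)\cdot\na\varphi+\iint(n-c)\varphi,\\
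-\iint u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iint(-\na u+u\otimes u):\na\psi+\iint n\na\Phi\cdot\psi
\end{aligned}
\end{equation}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Om\times[0,\infty);\R^3)$. Thanks to Theorem \ref{theo2}, only the fluid convection has to be regularized.

\proofof{Theorem \ref{theo4}}
As in \cite{W16}, we replace $(u\cdot\na)u$ by $(Y_\eps u\cdot\na)u$, where $Y_\eps:=(1+\eps A)^{-1}$. This term is locally Lipschitz from $D(A^\vartheta)$ to $L^2$. The standard fixed point construction behind Lemma \ref{loc} therefore gives local classical solutions $(n_\eps,c_\eps,u_\eps)$, which can be continued as long as the norms in (\ref{full}) stay bounded. By Theorem \ref{theo2}, $n_\eps+c_\eps\le C_1$ independently of $\eps$ and $t$. Hence
\begin{equation}\label{ue}
\frac12\frac d{dt}\io|u_\eps|^2+\io|\na u_\eps|^2\le C_2\|u_\eps\|_2,
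\end{equation}
so that $\|u_\eps\|_2\le C_3$ by the Poincar\'e inequality.

For fixed $\eps$, it follows that $Y_\eps u_\eps$ is bounded in $D(A)\hookrightarrow L^\infty$, whence
\[
\|(Y_\eps u_\eps\cdot\na)u_\eps\|_2\le C(\eps)\|A^\vartheta u_\eps\|_2^{1/(2\vartheta)} .
\]
Since $\frac1{2\vartheta}<1$, the variation-of-constants formula bounds $u_\eps$ in $D(A^\vartheta)\hookrightarrow L^\infty$. The gradient estimate for the Neumann heat semigroup and the singular Gronwall lemma then bound $\|\na c_\eps\|_\infty$ on finite time intervals. The approximate solutions are thus global.

Now fix $T>0$. Testing the second equation by $c_\eps$, and then the first by $n_\eps$, bounds $\na c_\eps$ and $\na n_\eps$ in $L^2(\Om\times(0,T))$ uniformly in $\eps$. Together with (\ref{ue}), this bounds $n_{\eps t}$ and $c_{\eps t}$ in $L^2((0,T);(W^{1,2})^*)$, and $u_{\eps t}$ in $L^{4/3}((0,T);(W^{1,2}_0\cap L^2_\sigma)^*)$. By the Aubin-Lions lemma, along a sequence $\eps\searrow0$ we have $(n_\eps,c_\eps,u_\eps)\to(n,c,u)$ a.e.\ and in $L^2(\Om\times(0,T))$ for every $T$, with weak $L^2$ convergence of the gradients. Then also $n_\eps u_\eps\to nu$, $c_\eps u_\eps\to cu$ and $Y_\eps u_\eps\to u$ in $L^2(\Om\times(0,T))$. Testing the difference of two signal equations by $c_\eps-c_\delta$ gives
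\[
\int_0^T\!\!\io|\na(c_\eps-c_\delta)|^2\le\int_0^T\!\!\io|c_\eps u_\eps-c_\delta u_\delta|^2+\int_0^T\!\!\io|n_\eps-n_\delta|^2,
\]
so that $\na c_\eps\to\na c$ strongly in $L^2$. As $q\mapsto F(|q|^2)q$ is continuous and grows sublinearly, we may pass to the limit in every term and obtain (\ref{weak}).
\qed

\section{The critical mass for radial solutions. Proof of Theorem \ref{theo5}}

We assume the hypotheses of Theorem \ref{theo5} and consider radial data with $n_0\not\equiv0$. For constant $\Phi$, the solution from Lemma \ref{loc} has $u\equiv0$, and it is radial by uniqueness. For any radial $\Phi$ the field $n\na\Phi$ is then a gradient, so the same triple solves (\ref{0}) with a different pressure. Replacing $(n,c)$ by $(L^2n,L^2c)$ and $F(\xi)$ by $L^{-2}F(L^{-4}\xi)$, we may assume that $L=1$.

\subsection{An energy identity}

Let $\mu:=\frac1{4\pi}\io n_0$. The function $\tilde c:=c+e^{-t}|\Om|^{-1}\io(n_0-c_0)$ solves the same equation as $c$, and $\io\tilde c\equiv4\pi\mu$. Following \cite{JL}, we pass to the cumulated quantities
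\[
M(r,t):=\int_0^r\rho^2n(\rho,t)\,d\rho,\qquad Z(r,t):=\int_0^r\rho^2\tilde c(\rho,t)\,d\rho,
\]
so that $M(R,t)=Z(R,t)=\mu$. The deviation from the parabolic-elliptic problem is measured by
\begin{equation}\label{y}
y:=Z_t=r^2c_r-Z+M=Z_{rr}-\frac2rZ_r-Z+M .
\end{equation}
For $t>0$ we have $y(R,t)=0$, and $y=O(r^3)$ and $y_r=O(r^2)$ as $r\to0$. We fix $K_0\ge\frac\mu2$ such that $|Z(r,0)|\le K_0r^2$. Since $(-\partial_r^2+\frac2r\partial_r+1)(K_0r^2)\ge2K_0\ge M$, the maximum principle applied to (\ref{y}) shows that
\begin{equation}\label{Z}
|Z(r,t)|\le K_0r^2\qquad\mbox{in }[0,R]\times[0,\tm).
\end{equation}
Constants in the lemmas of this section depend only on $R,F,\mu,K_0$ and, where it occurs, the radius $r_0$.

Let $\sigma(s):=\operatorname{sgn}(s)\sqrt{|s|}$, and note that $|\sigma(s)-\sigma(s')|\le\sqrt{2|s-s'|}$. We put
\[
f:=\frac{rn_r}n+\sqrt M,\qquad g=g(M,y):=\sqrt M-\sigma(M-y).
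\]
At each fixed time we write $\langle\varphi,\psi\rangle:=\ir n\varphi\psi\,dr$ and $\|\varphi\|^2:=\langle\varphi,\varphi\rangle$, and we define
\begin{gather*}
\cH:=\ir r^2n\ln n\,dr-\frac23\ir\frac{M^{3/2}}r\,dr,\qquad\cF:=\cH+\frac16\ir\frac{y^2}r\,dr,\\
E:=\|f\|^2,\qquad N:=\ir\Big(\frac{y_r^2}r+\frac{y^2}{r^3}\Big)dr .
\end{gather*}
By (\ref{y}) and Lemma \ref{loc}, $\cF$ is continuous on $[0,\tm)$. It evolves as follows.

\begin{lem}\label{id}
There are $C>0$ and a function $h$ with $|h|\le C$ such that
\begin{equation}\label{dF}
\cF'=-\Big\langle f-\frac y3,\,f-g+rh\Big\rangle-\frac N3-\frac13\ir\frac{y^2}r\,dr\qquad\mbox{on }(0,\tm).
\end{equation}
\end{lem}
\proof
By (\ref{Fcrit}), $F(c_r^2)c_r-\sigma(c_r)$ is bounded. By (\ref{y}), $\sigma(c_r)=-\sigma(M-y-Z)/r$, and by (\ref{Z}) this differs from $-\sigma(M-y)/r$ by at most $\sqrt{2K_0}$. Hence
\[
M_t=r^2\big(n_r-nF(c_r^2)c_r\big)=rn\,(f-g+rh)
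\]
with bounded $h$. As $M_t$ vanishes at $r=0$ and $r=R$, it follows that
\[
\cH'=-\ir M_t\Big(\frac{n_r}n+\frac{\sqrt M}r\Big)dr=-\langle f,f-g+rh\rangle .
\]
By Schauder theory, $\na c_t$ is continuous in $\bom\times(0,\tm)$. We may thus differentiate (\ref{y}) to get $y_t=r^2(y_r/r^2)_r-y+M_t$. Multiplying by $y/r$ and integrating by parts, we find that
\[
\frac12\frac d{dt}\ir\frac{y^2}r\,dr=-N-\ir\frac{y^2}r\,dr+\langle y,f-g+rh\rangle .
\]
These two identities give (\ref{dF}).
\qed

\subsection{Coercivity of the dissipation}

With $\eta:=f-\frac g2-\frac y6$ and $I:=\|g-\frac y3\|^2$ we have
\begin{equation}\label{square}
\Big\langle f-\frac y3,\,f-g\Big\rangle=\|\eta\|^2-\frac I4 .
\end{equation}
Our task is therefore to bound $I$ by less than $\frac43N$, up to a small multiple of $\|\eta\|^2$. We shall achieve this as long as $M\le\frac{41}2$ near the origin; what matters about this number is that it exceeds $\frac{81}4$. The idea is to write most of $(g-\frac y3)^2$ as a derivative with respect to $M$, which can be integrated by parts, and to leave a uniformly small remainder $Q$.

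For $0<M\le\frac{41}2$, $y\in\R$ and $Y:=|y|$, we define
\[
\begin{array}{llll}
\mbox{(a)} & \Psi:=-2.93\,Y^2+M\big(\frac19Y^2-Y\big), & Q:=0 & \mbox{if }Y\ge27,\\[1.5mm]
\mbox{(b)} & \Psi:=-2.93\,Y^2+2MY, & Q:=0 & \mbox{if }\frac89M\le Y<27,\\[1.5mm]
\mbox{(c)} & \Psi:=-0.68\,Y^2+0.058\,Y^2\big(M-\frac98Y\big),\quad & Q:=\big(|g|-\frac Y3\big)_+^2\quad & \mbox{if }Y<\frac89M .
\end{array}
\]
The function $\Psi$ is continuous and piecewise polynomial, with $|\Psi|\le3y^2$. At each point, $\Psi_M$ and $\Psi_y$ denote the derivatives of the expression which defines $\Psi$ there.

\begin{lem}\label{point}
For $0<M\le\frac{41}2$ and $y\in\R$ we have $0\le Q\le\frac9{64}$,
\begin{equation}\label{pt}
\Big(g-\frac y3\Big)^2\le\Psi_M+Q\qquad\mbox{and}\qquad2\Psi+\frac15\Psi_y^2+\frac{15}4MQ\le\frac54y^2 .
\end{equation}
\end{lem}
\proof
We may assume $y\ne0$. We have $g=y/(\sqrt M+\sqrt{M-y})$ if $y\le M$, and $g=\sqrt M+\sqrt{y-M}\ge\sqrt y$ otherwise. Thus $g$ has the sign of $y$, and
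\[
\frac Y{\sqrt M+\sqrt{M+Y}}\le|g|\le\sqrt{2Y}.
\]
In cases (a) and (b) this gives $|g|\ge\frac{\sqrt8}{3+\sqrt{17}}\sqrt Y\ge0.39\sqrt Y$. Let $\Gamma$ be the left-hand side of the second inequality in (\ref{pt}), divided by $Y^2$.

(a) Here $2\le|g|\le\frac Y3$, so $(g-\frac y3)^2\le(\frac Y3-2)^2\le\frac19Y^2-Y=\Psi_M$. The number $q:=\Psi_y/(2y)=-2.93+\frac M9-\frac M{2Y}$ lies in $[-2.93,0]$, and $\Psi\le qY^2$. Hence $\Gamma\le2q+\frac45q^2<1.01$.

(b) Here $\frac Y3-|g|\le(\sqrt3-0.39)\sqrt Y\le\sqrt{2Y}$, so $(g-\frac y3)^2\le2Y=\Psi_M$. With $\tau:=M/Y\in[0,\frac98]$,
\[
\Gamma=2(2\tau-2.93)+\tfrac45(\tau-2.93)^2 .
\]
This is convex in $\tau$, and its values at the endpoints are $1.00792$ and $1.24642$.

(c) Here $\frac19M\le M-y\le\frac{17}9M$, and therefore
\[
0.093\le\frac3{(3+\sqrt{17})\sqrt M}\le\frac{|g|}Y\le\frac3{4\sqrt M}.
\]
The lower bound gives $(\frac Y3-|g|)_+^2\le0.058\,Y^2=\Psi_M$, which proves the first inequality in (\ref{pt}). The upper bound gives $|g|\le\sqrt{Y/2}$, so $\sqrt Q\le\max_{Y\ge0}(\sqrt{Y/2}-\frac Y3)=\frac38$. With $x:=0.058\,M$ and $j:=0.058\cdot\frac98Y$, it also gives
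\[
\Gamma\le2(x-j-0.68)+\frac45\Big(x-\frac32j-0.68\Big)^2+\frac{15}4\Big(\frac34-\frac{\sqrt M}3\Big)_+^2 .
\]
The right-hand side is a convex function of $(x,j)$ on the triangle $0\le j\le x\le1.189$. At the vertices $(0,0)$, $(1.189,0)$ and $(1.189,1.189)$ it is less than $1.12$, $1.23$ and $0$, respectively.
\qed

To handle $Q$, we show that $n$ can exceed its mean over $B_r(0)$ only at the expense of dissipation.

\begin{lem}\label{hardy}
Let $\bar n:=3M/r^3$ and $\zeta:=(\sqrt n-\sqrt{\bar n})_+$. Then $\ir\zeta^2dr\le\frac1{25}E$ on $(0,\tm)$.
\end{lem}
\proof
Where $\zeta>0$, we have
\[
r(\sqrt{\bar n})_r=\frac{3(n-\bar n)}{2\sqrt{\bar n}}\ge3\zeta\qquad\mbox{and}\qquad r(\sqrt n)_r=\frac12\sqrt n\,(f-\sqrt M)\le\frac12\sqrt n\,f .
\]
Thus $r\zeta\zeta_r+3\zeta^2\le\frac12\zeta\sqrt n\,f$ a.e.\ in $(0,R)$. Since $\ir r\zeta\zeta_r\,dr\ge-\frac12\ir\zeta^2dr$, we obtain
\[
\frac52\ir\zeta^2dr\le\frac12\Big(E\ir\zeta^2dr\Big)^{1/2},
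\]
which is the claim.
\qed

We can now prove the main inequality of this section.

\begin{lem}\label{lyap}
For each $r_0\in(0,R]$ there are $\delta>0$ and $C>0$ such that
\[
\cF'(t)\le-\delta\big(E(t)+N(t)\big)+C\qquad\mbox{for all }t\in(0,\tm)\mbox{ with }M(r_0,t)\le\tfrac{41}2 .
\]
\end{lem}
\proof
We begin with two bounds for $y$. In terms of $z:=y/r$ and $s:=\ln r$ we have $N=\int_{-\infty}^{\ln R}(z_s^2+2z^2)\,ds$, and $z$ vanishes at both ends. Therefore
\begin{equation}\label{sup}
\frac{y^2}{r^2}\le\int_{-\infty}^{\ln R}|zz_s|\,ds\le\frac N{\sqrt8}\qquad\mbox{for all }r\in(0,R].
\end{equation}
Next, let $r\in[r_0,R]$ and $0<l\le\frac{r_0}2$. Choose an interval of length $l$ in $[\frac{r_0}2,R]$ which contains $r$, and a standard mollifier $\varphi$ of width $l$ supported in it. Then $|y(r)-\int y\varphi|\le\sqrt{lRN}$. Integration by parts in the last expression in (\ref{y}), together with (\ref{Z}), gives $|\int y\varphi|\le C(l)$. Hence for every $\eps>0$,
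\[
\sup_{[r_0,R]}y^2\le\eps N+C(\eps).
\]
Since $\int_{r_0}^Rn\,dr\le\mu/r_0^2$ and $g^2\le2|y|$, a bound of the same form holds for the contributions of $(r_0,R)$ to $I$ and to $\|y\|^2$, and for the value of $\Psi(M,y)/r^2$ at $r_0$. In particular, as $\frac{41}{2\sqrt8}<7.29$, from (\ref{sup}) and $M(r_0,t)\le\frac{41}2$ we get
\begin{equation}\label{ny}
\|y\|^2\le7.29\,N+C_1 .
\end{equation}

On $(0,r_0)$ we use Lemma \ref{point}. The function $r\mapsto\Psi(M,y)$ is Lipschitz and is $O(r^6)$ near $0$. Its derivative is $\Psi_MM_r+\Psi_yy_r$ a.e., because two Lipschitz functions have the same derivative a.e.\ on the set where they agree. As $n=M_r/r^2$, it follows that
\begin{align*}
\int_0^{r_0}n\Psi_M\,dr&=\frac\Psi{r^2}\Big|_{r=r_0}+\int_0^{r_0}\Big(\frac{2\Psi}{r^3}-\frac{\Psi_yy_r}{r^2}\Big)dr\\
&\le\frac\Psi{r^2}\Big|_{r=r_0}+\int_0^{r_0}\frac{2\Psi+\frac15\Psi_y^2}{r^3}\,dr+\frac54\int_0^{r_0}\frac{y_r^2}r\,dr .
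\end{align*}
Moreover $n\le(\sqrt{\bar n}+\zeta)^2\le\frac54\bar n+5\zeta^2$, so Lemma \ref{hardy} and $Q\le\frac9{64}$ give
\[
\int_0^{r_0}nQ\,dr\le\frac{15}4\int_0^{r_0}\frac{MQ}{r^3}\,dr+\frac9{320}E .
\]
We add these estimates, use (\ref{pt}) and take $\eps$ small. The result is
\begin{equation}\label{I}
I\le1.251\,N+\frac9{320}E+C_2 .
\end{equation}
On the other hand, $f=\eta+\frac12(g-\frac y3)+\frac y3$ and $\frac16+\frac13+\frac12=1$. By the Cauchy-Schwarz inequality and (\ref{ny}),
\begin{equation}\label{E}
E\le6\|\eta\|^2+\frac34I+\frac29\|y\|^2\le6\|\eta\|^2+\frac34I+1.62\,N+C_1 .
\end{equation}
Inserting this into (\ref{I}) gives $0.978\,I\le1.297\,N+0.169\,\|\eta\|^2+C_3$, and thus
\[
I\le1.33\,N+\frac15\|\eta\|^2+C_4 .
\]
Consequently,
\[
\|\eta\|^2-\frac I4+\frac N3\ge\frac{19}{20}\|\eta\|^2+\frac N{1200}-C_4\ge2\delta(E+N)-C_5
\]
for some $\delta>0$, where the last step uses (\ref{E}) and the bound for $I$ once more. Finally, $\|rh\|\le\sqrt\mu\,\sup|h|$, so (\ref{ny}) and Young's inequality give $|\langle f-\frac y3,rh\rangle|\le\delta(E+N)+C_6$. The claim now follows from (\ref{dF}) and (\ref{square}).
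\qed

\subsection{Boundedness and blow-up}

The critical mass enters through the function $V(M):=3M-\frac23M^{3/2}$, which changes sign at $M=\frac{81}4$.

\begin{lem}\label{poh}
There is $C>0$ such that $|\cH|\le C\sqrt{1+E}$ on $(0,\tm)$. If $\mu<\frac{81}4$, then moreover
\[
\cH\ge\frac12\Big(3-\frac23\sqrt\mu\Big)\ir\frac Mr\,dr-C .
\]
\end{lem}
\proof
Let $a:=r^3n=rM_r$. Then $(a-V(M))_r=r^2nf$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{aV}
|a-V(M)|\le r\sqrt{\mu E}.
\end{equation}
Writing $\ln n=\ln a-3\ln r$ and integrating by parts, we see that
\[
\cH=\ir\frac{a\ln a}r\,dr+\ir\frac{V(M)}r\,dr-3\mu\ln R .
\]
Since $\ir\frac ar\,dr=\mu$, (\ref{aV}) bounds the two integrals from above by $\mu(3\mu+R\sqrt{\mu E})$ and $\mu+R\sqrt{\mu E}$, respectively.

For the lower bounds we use $a\ln a\ge a\ln w-w$ with $w:=\frac12|V(M)|$, which is positive for all but at most one $r\in(0,R]$. The integral $\ir\frac ar\ln w\,dr=\int_0^\mu\ln\frac{|V(s)|}2\,ds$ is finite and depends only on $\mu$. Hence
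\[
\cH\ge\frac12\ir\frac{V(M)_+}r\,dr-\frac32\ir\frac{V(M)_-}r\,dr-C_1 .
\]
Here $V(M)_-\le r\sqrt{\mu E}$ by (\ref{aV}). If $\mu<\frac{81}4$, then $V(M)\ge(3-\frac23\sqrt\mu)M\ge0$.
\qed

Blow-up will follow because the dissipation dominates a superlinear power of $-\cF$. For the classical Keller-Segel energy this strategy is due to Winkler \cite{W13}. Mizoguchi and Winkler carried it over to the mass-critical planar case; see \cite{MLL} for a recent refinement.

\proofof{Theorem \ref{theo5}}
(i) Here $\mu<\frac{81}4$, so Lemma \ref{lyap} applies with $r_0=R$ at all times. By Lemma \ref{poh} and $\ir\frac{y^2}r\,dr\le R^2N$, we have $\cF\le C_1(1+E+N)$. Thus $\cF'+C_2\cF\le C_3$, and $\cH\le\cF$ is bounded from above. The second part of Lemma \ref{poh} now bounds $\ir\frac Mr\,dr$, hence $\ir\frac{M^{3/2}}r\,dr$, and hence $\io n\ln n$. Proposition \ref{prop1} and Lemma \ref{loc} give the claim.

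\smallskip
(ii) Now $\mu>\frac{81}4$. Fix $\mu_1\in(\frac{81}4,\min\{\mu,\frac{41}2\})$, and then $r_0\in(0,\frac R2)$ such that
\[
\mu_2:=\mu_1+(\mu-\mu_1)\Big(\frac{2r_0}R\Big)^3<\frac{41}2 .
\]
Take a radial function $0\le\phi\in C_0^\infty(B_1(0))$ with $\int\phi=4\pi\mu_1$. For $0<\lambda<\min\{1,r_0\}$ let
\[
n_0(x):=\lambda^{-3}\phi\Big(\frac x\lambda\Big)+\frac{3(\mu-\mu_1)}{R^3},
\]
and let $c_0>0$ solve the Neumann problem for $-\Delta c_0+c_0=n_0$. Then $\io n_0=\io c_0=4\pi\mu$, $M(2r_0,0)=\mu_2$ and $y(\cdot,0)=0$. By the elliptic maximum principle applied to (\ref{y}) at $t=0$, we may take $K_0=\max\{\frac\mu2,\frac\mu{R^2}\}$. All constants below are therefore independent of $\lambda$. Since $M(r,0)\ge\mu_1$ for $r\ge\lambda$, and since $V(\mu_1)<0$,
\begin{equation}\label{F0}
\cF(0)=\cH(0)\le\Big(3\mu_1-\frac23\mu_1^{3/2}\Big)\ln\frac1\lambda+C_4\to-\infty\qquad\mbox{as }\lambda\searrow0 .
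\end{equation}

Let $T_0\in(0,\tm]$ be maximal such that $M(r_0,\cdot)<\frac{41}2$ on $[0,T_0)$, and put $G:=-\cF$ and $X:=1+E+N$. Lemmas \ref{lyap} and \ref{poh} show that
\[
G'\ge\delta X-C_5\qquad\mbox{and}\qquad G\le C_6\sqrt X\qquad\mbox{on }(0,T_0).
\]
Thus $G'\ge\frac\delta2X$ whenever $G>C_6\sqrt{2C_5/\delta}$. For small $\lambda$ the latter condition holds at $t=0$ by (\ref{F0}), and it then persists on $[0,T_0)$. Consequently,
\begin{equation}\label{time}
T_0\le\int_0^{T_0}X^{1/4}\,dt\le\frac{2C_6^{3/2}}\delta\int_0^{T_0}\frac{G'}{G^{3/2}}\,dt\le\frac{C_7}{\sqrt{G(0)}} .
\end{equation}

It remains to show that $T_0=\tm$. Fix $\chi\in C_0^\infty(B_{2r_0}(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r_0}(0)$. By (\ref{y}), (\ref{Z}) and (\ref{sup}), we have $|c_r|\le C_8\sqrt X$ on $[r_0,R]$. Hence (\ref{Fcrit}) implies that
\[
\frac d{dt}\io n\chi=\io n\Delta\chi+\io nF(|\na c|^2)\na c\cdot\na\chi\le C_9X^{1/4}.
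\]
Together with (\ref{time}), this gives
\[
M(r_0,t)\le\mu_2+\frac{C_7C_9}{4\pi\sqrt{G(0)}}\qquad\mbox{for all }t\in(0,T_0).
\]
For small $\lambda$ the right-hand side is less than $\frac{41}2$, so the maximality of $T_0$ forces $T_0=\tm$. By (\ref{time}), $\tm<\infty$, and by Lemma \ref{loc}, $n$ is unbounded in $\Om\times(0,\tm)$.
\qed

\end{document}
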